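\documentclass{article}

\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[left=3.7cm, right=3.7cm, top=3.7cm, bottom=4.2cm]{geometry}
\usepackage[french, english]{babel}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\def\BAut{\operatorname{\mathbf{Aut}}}
\def\fa{\mathfrak a}
\def\fc{\mathfrak c}
\def\fg{\mathfrak g}
\def\fh{\mathfrak h}
\def\fq{\mathfrak q}
\def\inn{\mathfrak i}
\def\ha{\widehat{\mathfrak a}}
\def\hc{\widehat{\mathfrak c}}
\def\cG{\mathcal G}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
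\def\one{\mathbf 1}

\title{Connections and Twisted Forms of Vertex Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We classify the filtered twisted forms of every finitely generated graded vertex algebra over every differential ring, in characteristic zero. For a vertex operator algebra they correspond to torsors with a connection modulo inner derivations. Over the Laurent polynomials they are all isotrivial if and only if every derivation of degree zero is inner. In particular, we answer a question of Mader, Gannon and Pianzola on simple affine vertex algebras.
\end{abstract}

\begin{otherlanguage}{french}
\begin{abstract}
\noindent On classifie les formes tordues filtr\'ees de toute alg\`ebre vertex gradu\'ee de type fini sur un anneau diff\'erentiel quelconque, en caract\'eristique nulle. Pour une alg\`ebre d'op\'erateurs vertex, elles correspondent aux torseurs munis d'une connexion modulo les d\'erivations int\'erieures. Sur les polyn\^omes de Laurent, elles sont toutes isotriviales si et seulement si toute d\'erivation de degr\'e nul est int\'erieure. On r\'epond ainsi \`a une question de Mader, Gannon et Pianzola.
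\end{abstract}
\end{otherlanguage}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $0$ and let $R=k[t^{\pm1}]$. If $\fg$ is a simple Lie algebra, every twisted form of $\fg\otimes R$ is a loop algebra, and the forms are indexed by the conjugacy classes of diagram automorphisms \cite{P}. Kac, Lau and Pianzola \cite{KLP} carried descent over to conformal superalgebras by keeping track of the derivation $\frac{d}{dt}$, and Mader, Gannon and Pianzola \cite{MGP} did so for vertex algebras. They proved three classification theorems over $R$, all for forms that respect the weight filtration \cite[Thms.\ 5.1--5.3]{MGP}. The first describes all forms of the universal affine vertex algebra $V(\fg,\ell)$. The other two describe the \emph{isotrivial} forms, those split by a finite \'etale extension, of the simple affine vertex algebra $L(\fg,\ell)$ at noncritical level and of the Heisenberg vertex algebras. They ask whether every form of $L(\fg,\ell)$ is isotrivial.

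In this paper we classify all filtered twisted forms, isotrivial or not, of any finitely generated graded vertex algebra $V$ over any differential $k$-algebra. The answer is simplest when $V$ is a vertex operator algebra (VOA). Let $G$ be the algebraic group of graded automorphisms of $V$, and let $\inn=\{a_0\mid a\in V_1\}\subset\Lie G$. Then there is a bijection of isomorphism classes (Theorem \ref{voa})
\[
\{\text{twisted forms of }V\otimes R\}\longleftrightarrow\{G\text{-torsors over $R$ with a connection modulo }\inn\}.
\]
We do not assume that $V$ is simple, self-dual, rational or of CFT type. Local triviality is even automatic: a filtered $R$-vertex algebra, bounded below, is a twisted form as soon as its associated graded algebra is one.

Over $k[t^{\pm1}]$ this gives a dichotomy (Theorem \ref{laurent}). If $\inn=\Lie G$, every form is a loop algebra, and the forms correspond to the conjugacy classes of the finite group $\pi_0(G)$. If $\inn\neq\Lie G$, there are infinitely many forms, and not all of them are isotrivial. The first alternative holds for $L(\fg,\ell)$, which answers the question above. By a recent theorem of Han \cite{Han}, it also holds for every simple rational $C_2$-cofinite VOA of CFT type. The second holds for the Heisenberg algebras of rank at least $2$, whose forms turn out to be the orthogonal differential modules, and for the triplet algebras. We also determine the isotrivial forms of every finitely generated VOA (Theorem \ref{isotrivial}).

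A conformal vector is not needed for the classification or for the dichotomy. In general the role of $\Lie G/\inn$ is played by a finite dimensional graded Lie algebra $\fq$, the quotient of a Lie algebra of pseudo-derivations by the ideal of those that can be integrated arbitrarily often. Theorem \ref{main} is the classification in this generality, and it covers the critical level.

Several of our tools come from elsewhere. Pseudo-derivations are due to Etingof and Kazhdan \cite{EK}. Li \cite{Li} interpreted them, together with pseudo-automorphisms, in terms of the tensor product with a differential algebra. Recovering an object from its Taylor expansions is the method of formal geometry (see \cite{FBZ}), and Lemma \ref{gauge} is modelled on Drinfeld--Sokolov gauge fixing \cite{DS}. Twisting by a connection, as in \eqref{twist} below, appears for modules in the work of Iwane \cite{Iw}, following Feigin and Lentner. Forms of differential Lie algebras were studied by Masuoka and Shimada \cite{MS}.

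Like the classification theorems of \cite{MGP}, ours concern filtered forms. Section \ref{unfilt} shows that for general $V$ the filtration cannot be dropped. It also shows that a complex VOA with $\inn\ne\Lie G$ has forms that stay non-isotrivial when the filtration is forgotten. We do not classify the unfiltered forms of a VOA.

\section{Vertex algebras over differential rings}

\subsection{Twisted forms}

From now on $k$ is any field of characteristic $0$, and $\otimes=\otimes_k$. A \emph{differential ring} is a commutative unital $k$-algebra $R$ with a $k$-linear derivation $\partial$. Following \cite[Sec.\ 2]{MGP}, an \emph{$R$-vertex algebra} is a vertex algebra $W$ with an $R$-module structure such that
\begin{equation}\label{sesq}
(ru)_nv=\sum_{j\ge0}\frac{\partial^j(r)}{j!}\,u_{n+j}v,\qquad u_n(rv)=r\,u_nv .
\end{equation}
Given a homomorphism of differential rings $R\to S$, the products of $W$ extend uniquely to make $W_S=W\otimes_RS$ an $S$-vertex algebra.

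We write $T$ for the translation operator. A \emph{derivation} of $W$ is an additive map satisfying the Leibniz rule for all the products. It kills $\one$ and commutes with $T$. The operators $u_0$ are $R$-linear derivations, called \emph{inner}, and $(Tu)_n=-nu_{n-1}$.

A \emph{filtration} of $W$ is an increasing exhaustive chain of $R$-submodules $F_iW$ with $\one\in F_0W$ and $(F_iW)_n(F_jW)\subset F_{i+j-n-1}W$. By \eqref{sesq}, the products of the graded vertex algebra $\gr W$ are $R$-bilinear.

\emph{Throughout, $V=\bigoplus_{n\in\Z}V_n$ is a finitely generated graded vertex algebra over $k$, with $\dim V_n<\infty$ for all $n$ and $V_n=0$ for $n\ll0$.} It is filtered by $F_iV=\bigoplus_{n\le i}V_n$. We call $V$ a VOA if it has a conformal vector $\omega$ with $L_{-1}=T$ and with $L_0$ the grading operator.

\begin{de}
A \emph{twisted form} of $V_R$ is a filtered $R$-vertex algebra $W$ such that $W_S\simeq V_S$ for some faithfully flat and finitely presented differential extension $S/R$. It is \emph{isotrivial} if $S$ can be taken finite \'etale.
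\end{de}

Until Section \ref{unfilt}, all isomorphisms are isomorphisms of filtered algebras. By descent, the $R$-modules $F_iW$ and $\gr_iW$ attached to a twisted form are finitely generated and projective.

\subsection{Graded forms and connections}

The graded automorphisms of $V$ form a linear algebraic $k$-group $G$ \cite{DG, GMP}. Its Lie algebra consists of the $k$-linear derivations of $V$ of degree $0$.

Let $P=\Spec B$ be a $G$-torsor over $R$. For a $G$-module $E$, put $E_P=(E\otimes B)^G$. This functor is exact. The twist $V_P$ is a graded vertex algebra with $R$-bilinear products, which we denote by $u_{[n]}v$. By faithfully flat descent \cite{W}, $P\mapsto V_P$ is an equivalence between $G$-torsors and \emph{graded forms} of $V$. These are the graded $R$-bilinear vertex algebras that become isomorphic to $V\otimes R'$ over some faithfully flat $R$-algebra $R'$.

A \emph{connection} on $P$ is a $G$-invariant derivation $\nabla$ of $B$ extending $\partial$. It acts on every $E_P$. Connections form a principal homogeneous space under $(\Lie G)_P$. They exist, because $P$ is trivial over an \'etale cover, $\partial$ extends uniquely to such a cover, and $\Spec R$ is affine. On the trivial torsor we write connections as $\partial+A$ with $A\in\Lie G\otimes R$, according to their action on $V\otimes R$.

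Given $\nabla$, the fixed points of $G$ in $V_{(B,\nabla)}$ form a filtered $R$-vertex algebra $V(P,\nabla)$. It is the module $V_P$ with the products
\begin{equation}\label{twist}
u_nv=\sum_{j\ge0}\frac1{j!}(\nabla^ju)_{[n+j]}v .
\end{equation}

\subsection{Taylor expansions}

For any $k$-algebra $C$, we regard $C[[x]]$ as a differential ring with derivation $\partial_x$. If $R$ is a differential ring, then
\[
\tau\colon R\to R[[x]],\qquad \tau(r)=\sum_{n\geq0}\frac{\partial^n(r)}{n!}x^n,
\]
is a homomorphism of differential rings. Its image is the kernel of $\partial-\partial_x$, where $\partial$ acts on the coefficients.

\begin{lem}\label{taylor}
Let $N$ be a finitely generated projective $R[[x]]$-module. Let $D\colon N\to N$ be an additive map with $D(fv)=(\partial f-\partial_xf)v+fDv$. View $\ker D$ as an $R$-module through $\tau$. Then the natural maps $\ker D\to N/xN$ and $\ker D\otimes_{R,\tau}R[[x]]\to N$ are bijective.
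\end{lem}

\begin{proof}
We have $[D,x]=-1$. The operator $\pi=\sum_n x^nD^n/n!$ therefore satisfies $D\pi=0$ and $\pi x=0$. It is the identity on $\ker D$, and it is congruent to the identity modulo $x$. So it induces an inverse to the first map, and $\ker D$ is finitely generated projective. The second map is then a map of finitely generated projective modules that is bijective modulo $x$, hence bijective.
\end{proof}

\section{Pseudo-derivations and pseudo-automorphisms}

\subsection{The Lie algebra $\fq$}

Let $V[x]$ be the base change of $V$ to $(k[x],\partial_x)$. It is filtered by the modules $F_iV[x]$, and it is a graded vertex algebra if we set $\deg x=-1$.

For $n\ge0$, let $\fa_n$ be the space of $k[x]$-linear derivations of $V[x]$ that preserve the filtration and have degree $-n$. Such a derivation has the form $\sum_{j=0}^nx^j\psi^j$, where $\psi^j\colon V\to V$ lowers weights by $n-j$. It is determined by its values on generators, so $\dim\fa_n<\infty$. The graded Lie algebra $\fa=\bigoplus_{n\ge0}\fa_n$ consists of pseudo-derivations in the sense of \cite{EK, Li}, and $\fa_0=\Lie G$.

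The operator $\delta=[\partial_x,\,\cdot\,]$ is a $G$-equivariant derivation of $\fa$ with $\delta\fa_n\subset\fa_{n-1}$ and $\delta\fa_0=0$. Define
\[
\fc=\bigcap_{m\ge0}\delta^m\fa,\qquad \fq=\fa/\fc .
\]
A superscript $+$ will denote the part with indices $n\ge1$.

\begin{lem}\label{ideal}
The subspace $\fc$ is a graded $G$-stable ideal of $\fa$. It satisfies $\delta\fc_{n+1}=\fc_n$ for all $n\ge0$, and $\fc_n=\fa_n$ for $n\gg0$. Thus $\fq$ is a finite dimensional graded Lie algebra, and $\fq=0$ if and only if $\delta\colon\fa\to\fa$ is surjective.
\end{lem}

\begin{proof}
If $\psi\in\fa_n$ and $\delta\psi=0$, then $\psi$ lowers weights by $n$. For $n$ large it therefore kills the generators, and so vanishes. Thus $\delta\colon\fa_{n+1}\to\fa_n$ is injective for $n\gg0$. The dimensions then stabilize, so this map is bijective for all $n\ge m_0$, say. It follows that $\fc=\delta^m\fa$ for every $m\ge m_0$. This gives all the assertions except that $\fc$ is an ideal.

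Let $J$ be the span of $[\fa,\fc]$. For $a\in\fa$ and $b\in\fc$ we have $[a,\delta b]\equiv-[\delta a,b]$ modulo $\delta J$. Hence $[a,\delta^mb]\equiv\pm[\delta^ma,b]$, which is zero for $m$ large. Since $\delta^m\fc=\fc$, we get $J\subset\delta J$, and so $J\subset\fc$.
\end{proof}

\begin{ex}\label{small}
Let $V=k\one\oplus ka\oplus kb$ be the commutative vertex algebra with $T=0$ and $a^2=ab=b^2=0$, where $a$ and $b$ have weights $1$ and $2$. Pseudo-derivations commute with $T=\partial_x$, so $\delta=0$. Here $\fq=\fa$ is a Borel subalgebra of $\mathfrak{gl}_2$, and $\fq^+\ne0$.
\end{ex}

\subsection{Vertex operator algebras and affine vertex algebras}

\begin{lem}\label{conf}
Let $V$ be a VOA.
\begin{enumerate}[label=\textup{\alph*)}]
\item If $\psi$ is a $k[x]$-linear derivation of $V[x]$ of degree $-n$, not necessarily filtered, then $n\psi=(x\psi(\omega))_0$.
\item If $v\in V_j$ with $j\ge2$ and $v_0=0$, then $v\in L_{-1}V_{j-1}$.
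\item Let $b\in V[x]$ have degree $1-n$, where $n\ge0$. If $b_0$ preserves the filtration, then $b_0=b'_0$ for some $b'\in F_1V[x]$ of degree $1-n$.
\end{enumerate}
\end{lem}

\begin{proof}
a) On $V[x]$ we have $T=L_{-1}+\partial_x$ and $(x\omega)_0=xL_{-1}+L_0$. So the grading operator $L_0-x\partial_x$ equals $(x\omega)_0-xT$. Take its commutator with $\psi$, which commutes with $x$ and $T$.

b) Skew-symmetry gives $0=v_0\omega=L_{-1}\big((j-1)v-L_{-1}w\big)$ for some $w\in V_{j-1}$. A vector killed by $L_{-1}$ is central, and hence killed by $L_0$. So $L_{-1}$ is injective on $V_j$, and $(j-1)v=L_{-1}w$.

c) Write $b=\sum_{j\le N}x^{j+n-1}v^j$ with $v^j\in V_j$, and suppose that $N\ge2$. The part of $b_0$ that raises weights by $N-1$ is $x^{N+n-1}(v^N)_0$, and it must vanish. By b), $v^N=L_{-1}w$ for some $w\in V_{N-1}$. Subtracting $T(x^{N+n-1}w)$ from $b$ lowers $N$ without changing $b_0$.
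\end{proof}

\begin{prop}\label{qvoa}
If $V$ is a VOA, then $\fq^+=0$ and $\fc_0=\inn:=\{a_0\mid a\in V_1\}$. Thus $\fq=\Lie G/\inn$.
\end{prop}

\begin{proof}
Let $n\ge1$. By Lemma \ref{conf}, $\fa_n$ consists of the operators $b_0$ with $b\in F_1V[x]$ of degree $1-n$. We have $\delta(b_0)=(\partial_xb)_0$, so integrating $b$ shows that $\delta\fa_{n+1}=\fa_n$. For $n=1$ we have $b\in xV_1\oplus V_0$, whence $\delta\fa_1=\inn$.
\end{proof}

Let $\fg$ be a finite dimensional simple Lie algebra, with a nonzero multiple of its Killing form. Let $V(\fg,\ell)$ be the universal affine vertex algebra of level $\ell\in k$ \cite[Sec.\ 6.2]{LL}, and let $L(\fg,\ell)$ be its quotient by the largest proper graded ideal. For $\ell\ne0$ this ideal meets $F_1V(\fg,\ell)=k\one\oplus\fg$ trivially, whereas $L(\fg,0)=k$.

\begin{prop}\label{qaff}
Let $V=V(\fg,\ell)$ with $\ell$ arbitrary, or $V=L(\fg,\ell)$ with $\ell\neq0$. Then $G=\BAut(\fg)$ and $\fq=0$.
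\end{prop}

\begin{proof}
The group $\BAut(\fg)$ preserves the form and the maximal graded ideal, so it acts on $V$. Since $V_1=\fg$ generates $V$, we get $G=\BAut(\fg)$.

Let $\psi\in\fa_n$. For $a\in\fg$ we have $\psi(a)\equiv x^n\theta(a)$ modulo $k[x]\one$, for some linear map $\theta\colon\fg\to\fg$. Applying $\psi$ to $a_0b=[a,b]$ shows that $\theta$ is a derivation, so $\theta=\ad c$ with $c\in\fg$. The derivation $\psi-(x^nc)_0$ maps $\fg$ into the centre of $V[x]$. It therefore kills $[\fg,\fg]=\fg$, and is zero. Thus $\psi=\frac1{n+1}\delta\big((x^{n+1}c)_0\big)$, and $\delta$ is surjective.
\end{proof}

\subsection{Pseudo-automorphisms}

For a $G$-torsor $P$ over $R$, let $V_P[[x]]=V_P\otimes_RR[[x]]$. Here $R$ is embedded in $R[[x]]$ as the constant series, not through $\tau$. This is a filtered $R[[x]]$-vertex algebra. Put
\[
\ha_P=\prod_{n\ge0}(\fa_n)_P,\qquad \hc_P=\prod_{n\ge0}(\fc_n)_P ,
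\]
so that $\ha_P/\hc_P=\fq_P$. For the trivial torsor over a $k$-algebra $C$ we write $\ha_C$ and $\hc_C$. We let $\cG(C)$ be the automorphism group of the filtered $C[[x]]$-vertex algebra $V\otimes C[[x]]$.

\begin{lem}\label{pseudo}
The $R[[x]]$-linear derivations of $V_P[[x]]$ that preserve the filtration are the elements of $\ha_P$. Every isomorphism $V_P[[x]]\to V_{P'}[[x]]$ is uniquely of the form $e^ug$, where $g\colon P\to P'$ is an isomorphism of torsors and $u\in\ha^+_{P'}$. In particular, $\cG(C)=\exp(\ha_C^+)\rtimes G(C)$.
\end{lem}

\begin{proof}
Each $F_iV_P[[x]]$ is the product of its homogeneous components, and the $n$-th products are homogeneous and continuous. So a filtered $R[[x]]$-linear map is a convergent sum of components of degrees $0,-1,-2,\dots$. It is a derivation if and only if all its components are.

To see that the derivations of degree $-n$ form $(\fa_n)_P$, we may assume by descent that $P$ is trivial. Expand such a derivation in a $k$-basis of $R$. Its coefficients lie in $\fa_n$. Almost all of them kill the generators of $V$, and so vanish.

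The degree $0$ component of an isomorphism is a graded isomorphism $V_P\to V_{P'}$, and so comes from a unique $g$. If an automorphism $\phi$ has degree $0$ component equal to the identity, then $u=\log\phi$ converges. The components of $e^{su}$ are polynomial in $s$, and $e^{su}$ is an automorphism for every $s\in\Z$. Differentiating at $s=0$ shows that $u$ is a derivation.
\end{proof}

\section{Descent theory}

\subsection{The classification}

A \emph{pseudo-connection} on $P$ is a derivation $D$ of $V_P[[x]]$ that preserves the filtration and satisfies $D(fv)=(\partial f-\partial_xf)v+fDv$ for $f\in R[[x]]$. Fix a connection $\nabla$ on $P$. By Lemma \ref{pseudo}, the pseudo-connections are the operators
\[
D=\nabla-\partial_x+A,\qquad A\in\ha_P .
\]
For $u\in\ha_P^+$ we have
\begin{equation}\label{conj}
e^uDe^{-u}=D+\sum_{j\ge0}\frac{(\ad u)^j}{(j+1)!}\big(\delta u-\nabla u+[u,A]\big).
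\end{equation}

An \emph{outer connection} on $P$ is a class $\overline D$ of pseudo-connections modulo $\hc_P$. Outer connections form a principal homogeneous space under the finitely generated projective module $\fq_P$. By Lemma \ref{ideal} and \eqref{conj}, the group $\exp(\ha_P^+)$ acts on them through its nilpotent quotient $U_P=\exp(\fq_P^+)$.

The kernel of $D$ is a vertex subalgebra of $V_P[[x]]$. It is a filtered $R$-vertex algebra through $\tau$.

\begin{thm}\label{main}
Let $R$ be any differential ring.
\begin{enumerate}[label=\textup{\alph*)}]
\item For every $G$-torsor $P$ over $R$ and every pseudo-connection $D$ on $P$, the algebra $\ker D$ is a twisted form of $V_R$ with $\gr(\ker D)\simeq V_P$. It is trivialized by a smooth extension of $R$.
\item Every twisted form of $V_R$ is isomorphic to some $\ker D$.
\item The forms attached to $(P,D)$ and $(P',D')$ are isomorphic if and only if some isomorphism $P\to P'$ carries $\overline D$ into the $U_{P'}$-orbit of $\overline{D'}$.
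\end{enumerate}
\end{thm}

Two lemmas precede the proof.

\begin{lem}\label{faithful}
We have $\gr(\ker D)\simeq V_P$, and the formation of $\ker D$ commutes with differential base change. Restriction is a bijection from the isomorphisms $\phi\colon V_P[[x]]\to V_{P'}[[x]]$ with $\phi D=D'\phi$ onto the isomorphisms $\ker D\to\ker D'$. Finally, $\ker(\nabla-\partial_x)\simeq V(P,\nabla)$.
\end{lem}

\begin{proof}
Apply Lemma \ref{taylor} to each $F_iV_P[[x]]$. Evaluation at $x=0$ identifies $\ker D$ with $V_P$ as a filtered $R$-module, and under this identification $u_nv$ has leading term $u_{[n]}v$. This gives the first sentence. The same lemma identifies $V_P[[x]]$ with $\ker D\otimes_{R,\tau}R[[x]]$, and $D$ with $1\otimes(\partial-\partial_x)$. This gives the second. The kernel of $\nabla-\partial_x$ consists of the series $e^{x\nabla}u$ with $u\in V_P$, and evaluating their products at $x=0$ gives \eqref{twist}.
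\end{proof}

\begin{lem}\label{gauge}
Two pseudo-connections on $P$ define the same outer connection if and only if they are conjugate under $\exp(\hc_P^+)$.
\end{lem}

\begin{proof}
If $u\in\hc_P^+$, then the sum in \eqref{conj} lies in $\hc_P$. Conversely, suppose that $D'-D\in\hc_P$ has no components of index less than $n$, where $n\geq0$. By Lemma \ref{ideal}, its component of index $n$ is $\delta u$ for some $u\in(\fc_{n+1})_P$. By \eqref{conj}, $D'-e^uDe^{-u}$ lies in $\hc_P$ and has no components of index at most $n$. Now iterate. The resulting infinite product converges in $\exp(\hc_P^+)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part c) follows from Lemmas \ref{pseudo}, \ref{faithful} and \ref{gauge}.

a) After an \'etale base change we may assume that $P$ is trivial, so that $D=\partial-\partial_x+A$. Let $H=\exp(\fq^+)\rtimes G$. This is a linear algebraic group, with
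\[
H(C)=\cG(C)/\exp(\hc_C^+),\qquad \Lie H=\fa/\fc^+ .
\]
Let $h\in H(k[H])$ be the tautological point, and lift it to $\gamma\in\cG(k[H])$. The algebra $S=R\otimes k[H]$ is smooth and faithfully flat over $R$. Any $R$-linear derivation $\xi$ of $S$ makes it a differential extension of $R$, with derivation $\partial_S=\partial\otimes1+\xi$. The base change $D_S$ of $D$ then satisfies
\[
\gamma^{-1}D_S\gamma=\partial_S-\partial_x+\gamma^{-1}\xi(\gamma)+A',\qquad A'=\gamma^{-1}A\gamma-\gamma^{-1}[\partial_x,\gamma]\in\ha_S .
\]
The term $A'$ does not depend on $\xi$. The image of $\gamma^{-1}\xi(\gamma)$ in $\Lie H\otimes S$ is $h^{-1}\xi(h)$. Every element of $\Lie H\otimes S$ has this form for some $\xi$, because the invariant vector fields trivialize the tangent bundle of $H$. We can therefore choose $\xi$ so that $\gamma^{-1}\xi(\gamma)+A'\in\hc_S$. By Lemma \ref{gauge}, $D_S$ is then conjugate to $\partial_S-\partial_x$, whose kernel is $V_S$.

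b) Let $W$ be a twisted form, trivialized by $S$. Then $\gr W$ is a graded form of $V$, say $\gr W=V_P$. For an $R$-algebra $C$, let $W^\tau_C$ be the base change of $W$ along $R\xrightarrow{\tau}R[[x]]\to C[[x]]$. It suffices to find an isomorphism $V_P[[x]]\simeq W^\tau_R$. Indeed, $1\otimes(\partial-\partial_x)$ then corresponds to a pseudo-connection, whose kernel is $W$ because $W$ is flat over $R$.

Call an isomorphism $V_{P_C}[[x]]\to W^\tau_C$ \emph{normalized} if it induces the identity of $V_{P_C}$ on the associated graded algebras modulo $x$. By Lemma \ref{pseudo}, any two normalized isomorphisms differ by an element of $\exp(\ha^+_{P_C})$. The map $R\to S[[x]]$ factors through the Taylor map of $S$. So a trivialization of $W_S$, composed with a suitable graded isomorphism, gives a normalized isomorphism $\phi$ for $C=S$.

Let $p_1,p_2\colon S\to S\otimes_RS$ be the two canonical maps, and write $(p_1\phi)^{-1}(p_2\phi)=e^u$. Suppose that the first nonzero component of $u$ has index $n$. The cocycle identity for $e^u$ shows that this component is a $1$-cocycle in the Amitsur complex of the $R$-module $(\fa_n)_P$. That complex is exact, so the component equals $p_2b-p_1b$ with $b\in(\fa_n)_P\otimes_RS$. Replacing $\phi$ by $\phi e^{-b}$ increases $n$. In the limit we obtain a normalized $\phi$ with $p_1\phi=p_2\phi$.

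Now $R[[x]]$ is the equalizer of $S[[x]]\rightrightarrows(S\otimes_RS)[[x]]$, and the filtered pieces of $V_P[[x]]$ and $W^\tau_R$ are finitely generated projective $R[[x]]$-modules. Hence $\phi$ and $\phi^{-1}$ are defined over $R[[x]]$.
\end{proof}

When $\fq^+=0$, the group $U_P$ is trivial and an outer connection is just a connection modulo $(\fc_0)_P$. This gives the following.

\begin{cor}\label{degzero}
Suppose that $\fq^+=0$. Then the twisted forms of $V_R$ are the algebras $V(P,\nabla)$. Two of them, $V(P,\nabla)$ and $V(P',\nabla')$, are isomorphic if and only if some isomorphism $P\to P'$ carries $\nabla$ into $\nabla'+(\fc_0)_{P'}$. If $\fq=0$, then $W\mapsto\gr W$ is a bijection from the isomorphism classes of twisted forms onto $H^1(R,G)$. \qed
\end{cor}

\subsection{Forms of vertex operator algebras}

\begin{thm}\label{voa}
Let $V$ be a finitely generated VOA and $R$ a differential ring. For a filtered $R$-vertex algebra $W$, the following are equivalent.
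\begin{enumerate}[label=\textup{\alph*)}]
\item $W$ is a twisted form of $V_R$.
\item $F_iW=0$ for $i\ll0$, and $\gr W$ is a graded form of $V$.
\item $W\simeq V(P,\nabla)$ for some $G$-torsor $P$ and some connection $\nabla$ on $P$.
\end{enumerate}
The isomorphism classes of such $W$ correspond bijectively to the isomorphism classes of pairs $(P,\nabla\bmod\inn_P)$.
\end{thm}

\begin{proof}
By Proposition \ref{qvoa} and Corollary \ref{degzero}, it only remains to show that b) implies a). After an \'etale base change we may assume that $\gr W=V\otimes R$. Put $M=W\otimes_{R,\tau}R[[x]]$. As in the proof of Theorem \ref{main} b), it suffices to show that $M\simeq V\otimes R[[x]]$.

Let $w\in F_2M$ be a lift of $\omega$, and set
\[
E=(xw)_0-xT=w_1+x(w_0-T).
\]
Both $w_0$ and $T$ induce $L_{-1}$ on $\gr M$, so $E$ preserves the filtration. It is linear over the constant series $R\subset R[[x]]$, and $[E,x]=-x$. Hence it acts on $x^j\gr_iM/x^{j+1}\gr_iM$ as the scalar $i-j$.

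Each $\gr_iM$ is $x$-adically complete, and the filtration is bounded below. It follows that $E-n$ is bijective on $N_n=F_{n-1}M+xF_nM$. It also maps $F_nM$ into $N_n$. Therefore
\[
K_n=\{v\in F_nM\mid Ev=nv\}
\]
maps bijectively onto $F_nM/N_n=V_n\otimes R$.

The operators $(xw)_0$ and $T$ are derivations, and $(xTu)_m=x(Tu)_m-(m+1)u_m$ by \eqref{sesq}. So
\[
E(u_mv)=(Eu)_mv+u_m(Ev)-(m+1)u_mv .
\]
Thus $(K_i)_m(K_j)\subset K_{i+j-m-1}$, and $\one\in K_0$. Hence $\bigoplus_nK_n$ is a vertex subalgebra of $M$ isomorphic to the $R$-bilinear algebra $V\otimes R$. The induced homomorphism $V\otimes R[[x]]\to M$ is bijective on the associated graded modules modulo $x$, and so it is an isomorphism.
\end{proof}

The same methods determine the filtered automorphism group $\BAut(V)(S)$ of $V_S$. For affine and Heisenberg algebras this group was computed in \cite[Thm.\ 3.8]{MGP}.

\begin{cor}
Let $V$ be a VOA of CFT type, that is, $V_0=k\one$ and $V_n=0$ for $n<0$. Let $\mathfrak z=\{a\in V_1\mid a_0=0\}$. For every differential ring $S$ there is an exact sequence
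\[
0\to\mathfrak z\otimes S\to\BAut(V)(S)\xrightarrow{\ \gr\ }\{g\in G(S)\mid\partial(g)g^{-1}\in\inn\otimes S\}\to1 .
\]
\end{cor}

\begin{proof}
By Lemma \ref{faithful}, $\BAut(V)(S)$ is the centralizer of $\partial-\partial_x$ in $\cG(S)$. Lemma \ref{gauge} gives its image in $G(S)$. By \eqref{conj}, the kernel consists of the $e^u$ with $\partial u=\delta u$.

For $n\ge1$ the map $V_1\to\fa_n$, $a\mapsto(x^na)_0$, is surjective by Lemma \ref{conf}. It is injective because $a_1\omega=a$. Write $u=\sum_{n\ge1}(x^na^n)_0$ with $a^n\in V_1\otimes S$. The equation $\partial u=\delta u$ says that $a^1\in\mathfrak z\otimes S$ and $(n+1)a^{n+1}=\partial a^n$. Such elements $u$ commute with one another, so the kernel is $\mathfrak z\otimes S$.
\end{proof}

\section{Applications to forms over Laurent polynomials}

In this section $k$ is algebraically closed and $R=k[t^{\pm1}]$, with $\partial=\frac d{dt}$. The connected finite \'etale covers of $R$ are the rings $S_m=k[t^{\pm1/m}]$. We fix compatible generators $\gamma_m$ of their cyclic Galois groups $\Gamma_m$.

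For $g\in G(k)$ with $g^m=1$, the \emph{loop algebra} $L(V,g)$ is the algebra of fixed points of $g\otimes\gamma_m$ in $V_{S_m}$. It is trivialized by $S_m$ \cite[Sec.\ 4.2]{MGP}. It equals $V(P_g,\nabla)$, where $P_g$ is the torsor given by the cocycle $\gamma_m\mapsto g$ and $\nabla$ is induced by $\partial$.

We shall use Pianzola's theorem \cite{P} that $H^1(R,\mathbf H)=1$ for every reductive $R$-group scheme $\mathbf H$ with connected fibres.

\begin{lem}\label{torsors}
Let $I$ be a connected closed normal subgroup of $G$.
\begin{enumerate}[label=\textup{\alph*)}]
\item $H^1(R,{}_PI)=1$ for the twist ${}_PI$ of $I$ by any $G$-torsor $P$.
\item Every element of finite order of $(G/I)(k)$ lifts to an element of finite order of $G(k)$.
\item Every $G$-torsor over $R$ is isomorphic to some $P_g$. Moreover, $P_g\simeq P_h$ if and only if $g$ and $h$ have conjugate images in $\pi_0(G)$.
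\end{enumerate}
\end{lem}

\begin{proof}
a) The unipotent radical of $I$ has a $G$-stable filtration whose quotients are vector groups. Their twists have trivial $H^1$ because $\Spec R$ is affine. Pianzola's theorem applies to the twist of the reductive quotient.

b) Take any lift, and replace it by its semisimple part. It then generates a dense subgroup of the product of a torus and a finite group. The torus lies in $I$, so the component in the finite group is again a lift.

c) By a) and twisting, the map $H^1(R,G)\to H^1(R,\pi_0(G))$ is injective. Its target is the set of conjugacy classes of $\pi_0(G)$. By b), every class is the image of some $P_g$.
\end{proof}

\subsection{When every form is isotrivial}

\begin{thm}\label{laurent}
The following conditions on $V$ are equivalent.
\begin{enumerate}[label=\textup{\alph*)}]
\item $\fq=0$. If $V$ is a VOA, this says that $\Lie G=\inn$.
\item Every twisted form of $V_R$ is a loop algebra.
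\item Every twisted form of $V_R$ is isotrivial.
\item $V_R$ has finitely many twisted forms up to isomorphism.
\end{enumerate}
When they hold, $g\mapsto L(V,g)$ induces a bijection from the conjugacy classes of $\pi_0(G)$ onto the isomorphism classes of twisted forms.
\end{thm}

\begin{proof}
If $\fq=0$, then Corollary \ref{degzero} and Lemma \ref{torsors} give b), d) and the last assertion. Clearly b) implies c).

Suppose now that $\fq\ne0$. For $X\in\fa$, consider the pseudo-connection
\[
D_X=\partial-\partial_x+t^{-1}e^{t\delta}X
\]
on the trivial torsor. Write $X\sim X'$ if $\ker D_X$ and $\ker D_{X'}$ become isomorphic over some $S_m$. By Lemma \ref{faithful}, this means that $D_X$ and $D_{X'}$ are conjugate under some $\cG(S_m)$. We show that there are infinitely many equivalence classes. This contradicts d). It also contradicts c), which would make every $X$ equivalent to $0$.

\emph{Case 1: $\fq$ is not nilpotent.} The commutator with a pseudo-connection makes $\fq\otimes S_m$ a differential module over $S_m$, and conjugate pseudo-connections give isomorphic modules. For $D_X$, the operator on $\fq\otimes S_m$ is
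\[
\partial-\delta+t^{-1}\ad(e^{t\delta}X)=e^{t\delta}\,(\partial+t^{-1}\ad X)\,e^{-t\delta}.
\]
The eigenvalues of the $k$-linear operator $t\partial+\ad X$ on $\fq\otimes S_m$ are those of $\ad X$ on $\fq$, translated by $\frac1m\Z$. So the finite set $\Sigma(X)\subset k/\Q$ of classes of eigenvalues of $\ad X$ on $\fq$ depends only on the equivalence class of $X$. By Engel's theorem, some $\ad X$ has a nonzero eigenvalue on $\fq$. The sets $\Sigma(cX)$, for $c\in k$, then cover the infinite set $k/\Q$. Hence infinitely many of them are distinct.

\emph{Case 2: $\fq$ is nilpotent.} The endomorphism $\delta$ of the nonzero space $\fq/[\fq,\fq]$ is nilpotent. So there is a nonzero linear form $\chi$ on $\fq$ that kills $[\fq,\fq]+\delta\fq$. It is invariant under the identity component $G^\circ$. For $D=\partial-\partial_x+A$ over $S_m$, let $\rho(D)$ be the coefficient of $t^{-1}$ in $\chi(A)\in S_m$. Then $\rho(D_X)=\chi(X)$.

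By \eqref{conj}, conjugation by $e^u$ changes $\chi(A)$ by $-\partial\chi(u)$, and so does not change $\rho$. Conjugation by $g\in G^\circ(S_m)$ changes $\chi(A)$ by $-\chi(\partial(g)g^{-1})$. The restriction of $\chi$ to $\Lie G$ factors through the Lie algebra of $G^\circ/[G^\circ,G^\circ]\simeq\mathbf G_m^r\times\mathbf G_a^s$. There are therefore constants $\lambda_1,\dots,\lambda_r\in k$, independent of $g$ and $m$, such that
\[
\chi(\partial(g)g^{-1})=\sum_i\lambda_i\,\frac{\partial y_i}{y_i}+\partial z\qquad\text{for some }y_i\in S_m^\times\text{ and }z\in S_m .
\]
So conjugation by $g$ changes $\rho$ by an element of $\Lambda=\sum_i\Q\lambda_i$.

Let $g_1,\dots,g_N\in G(k)$ represent the components of $G$. Every element of $\cG(S_m)$ has the form $e^ugg_i$ with $g\in G^\circ(S_m)$, and $g_iD_Xg_i^{-1}=D_{g_iX}$. Hence $X'\sim X$ implies that $\chi(X')\in\bigcup_i(\chi(g_iX)+\Lambda)$. Since $k$ has infinite dimension over $\Q$, the group $k/\Lambda$ is infinite. So there are infinitely many classes.
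\end{proof}

\begin{cor}\label{affine}
Let $V=L(\fg,\ell)$ with $\ell\neq0$, the critical level being allowed. Every twisted form of $V_R$ is isomorphic to $L(V,\sigma)$ for a diagram automorphism $\sigma$ of $\fg$, unique up to conjugacy. In particular, every twisted form is isotrivial.
\end{cor}

\begin{proof}
Combine Proposition \ref{qaff} with Theorem \ref{laurent}.
\end{proof}

This answers the question raised before \cite[Thm.\ 5.2]{MGP}. For $V(\fg,\ell)$ the same argument recovers \cite[Thm.\ 5.1]{MGP}.

The next corollary, and nothing else in this paper, depends on Han's preprint \cite[Thm.\ 1.1]{Han}. Let $V$ be a simple, rational, $C_2$-cofinite complex VOA of CFT type. Let $\Aut(V)$ be the group of automorphisms fixing $\omega$, and let $\Inn(V)$ be the subgroup generated by the $e^{a_0}$ with $a\in V_1$. Han proves that $a\mapsto a_0$ is an isomorphism from $V_1$ onto the Lie algebra of $\Aut(V)$, and that $\Inn(V)$ is the identity component of $\Aut(V)$.

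\begin{cor}
Let $k=\mathbb C$, and let $V$ be a simple, rational, $C_2$-cofinite VOA of CFT type. Then every twisted form of $V_R$ is a loop algebra. The forms are classified by the conjugacy classes of the finite group $\Aut(V)/\Inn(V)$.
\end{cor}

\begin{proof}
A $C_2$-cofinite VOA of CFT type is finitely generated \cite{GN}. Let $g\in G(k)$. It commutes with $L_{-1}$ and $L_0$, so the modes $v_0$ and $v_1$ of $v=g\omega-\omega$ vanish. By Lemma \ref{conf} b), $v=L_{-1}a$ with $a\in V_1$. Then $a_0=-v_1=0$, so $a=0$ by Han's theorem. Thus $G=\Aut(V)$ and $\Lie G=\inn$, and Theorem \ref{laurent} applies.
\end{proof}

\subsection{The isotrivial forms}

Let $I$ be the subgroup of $G$ generated by all connected closed subgroups whose Lie algebra lies in $\fc_0$. It is closed, connected and normal. Its Lie algebra is generated by those of these subgroups, and so lies in $\fc_0$. We do not need to assume that $\fc_0$ is an algebraic Lie algebra.

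\begin{thm}\label{isotrivial}
Suppose that $\fq^+=0$, as is the case for every VOA. Then every isotrivial twisted form of $V_R$ is a loop algebra. The map $g\mapsto L(V,g)$ induces a bijection from the conjugacy classes of elements of finite order of $(G/I)(k)$ onto the isomorphism classes of isotrivial forms.
\end{thm}

\begin{proof}
Apply Corollary \ref{degzero} over $R$ and over $S_m$. The forms trivialized by $S_m$ correspond to the pairs $(P,\nabla\bmod(\fc_0)_P)$ that become trivial over $S_m$. By Galois descent, these are classified by $H^1(\Gamma_m,Q_m)$, where
\[
Q_m=\{g\in G(S_m)\mid\partial(g)g^{-1}\in\fc_0\otimes S_m\}.
\]
The loop algebra $L(V,g)$ corresponds to the cocycle $\gamma_m\mapsto g$.

We claim that $Q_m=I(S_m)G(k)$. One inclusion is clear. Let $g\in Q_m$, viewed as a morphism $\mathbf G_m=\Spec S_m\to G$. After multiplying by a constant we may assume that $g(1)=1$. The image of $g$ then generates a connected closed subgroup $K$, and some product map
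\[
\mu\colon\mathbf G_m^r\to K,\qquad (s_1,\dots,s_r)\mapsto g(s_1)^{\pm1}\cdots g(s_r)^{\pm1},
\]
is surjective \cite[Prop.\ 2.2]{Bo}. Since $\fc_0$ is $G$-stable, the form $d\mu\,\mu^{-1}$ takes its values in $\fc_0$. Generic smoothness gives $\Lie K\subset\fc_0$. So $K\subset I$, which proves the claim.

Thus $Q_m/I(S_m)=(G/I)(k)$, with trivial Galois action. A cocycle $z$ determines an element of finite order of this group, namely the image of $z(\gamma_m)$. Its conjugacy class depends only on the form. Let $g\in G(k)$ be any lift of finite order of this element, which exists by Lemma \ref{torsors} b). Enlarge $m$ so that $g^m=1$. Then $z$ differs from the cocycle $\gamma_m\mapsto g$ by a cocycle with values in ${}_{P_g}I(S_m)$. That cocycle is a coboundary, by Lemma \ref{torsors} a). So the form is isomorphic to $L(V,g)$. The theorem follows, since $G(k)\to(G/I)(k)$ is surjective and conjugate elements of $G(k)$ have isomorphic loop algebras.
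\end{proof}

\subsection{Heisenberg and triplet algebras}

Let $V=V(\fh,1)$ be the Heisenberg VOA of a nondegenerate quadratic space $\fh$ of dimension $n$. Here $G=\mathbf O(\fh)$ and $\inn=0$. So $I=1$, and Theorem \ref{isotrivial} reduces to \cite[Thm.\ 5.3]{MGP}. Theorems \ref{voa} and \ref{laurent} supply the remaining forms.

\begin{cor}
Over any differential ring, the twisted forms of $V(\fh,1)$ are classified by the projective modules of rank $n$ with a unimodular symmetric bilinear form and a compatible connection. Over $k[t^{\pm1}]$, there are non-isotrivial forms if and only if $n\ge2$. \qed
\end{cor}

\begin{ex}
Let $n=2$, and let $a,b$ be a hyperbolic basis of $\fh$. For $f\in R$, define a connection by $\nabla a=fa$ and $\nabla b=-fb$. In the corresponding form $W_f$ we have $a_1b=\one$ and $a_0b=f\one$. Since $\mathbf O(\fh)(R)=R^\times\rtimes\Z/2\Z$, we have $W_f\simeq W_h$ if and only if $h\in\pm f+\Z t^{-1}$. The form $W_f$ is isotrivial if and only if $f\in\Q t^{-1}$.
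\end{ex}

\begin{ex}
For $p\ge2$, the complex triplet algebra $\mathcal W(p)$ is $C_2$-cofinite and has no vectors of weight $1$ \cite{AM}. Its automorphism group is $\mathbf{PGL}_2$ \cite{ALM}. By Lemma \ref{conf} b), all graded automorphisms fix $\omega$, so $G=\mathbf{PGL}_2$ and $\inn=0$. The twisted forms of $\mathcal W(p)_R$ are therefore classified by the operators $\frac d{dt}+A$, with $A\in\mathfrak{sl}_2(R)$, up to conjugation by $\mathbf{PGL}_2(R)$. In particular, $C_2$-cofiniteness does not imply that all forms are isotrivial.
\end{ex}

\subsection{Forgetting the filtration}\label{unfilt}

The filtration cannot be omitted from Theorem \ref{main}. Take $V$ as in Example \ref{small}, and let $M$ be an irreducible differential module of rank $2$ over $R$, for instance that of the Airy equation. The square-zero extension $R\oplus M$ becomes isomorphic to $V_S$ over the frame bundle $\Spec S$ of $M$. No filtration makes it a twisted form in our sense, since $F_1\cap M$ would be a differential submodule of rank $1$.

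On the other hand, the failure of isotriviality for a VOA is not caused by the filtration.

\begin{prop}
Let $k$ be uncountable, let $V$ be a VOA, and let $X\in\Lie G\setminus\inn$. Then there is $c\in k$ with the following property. If $W$ is the form given by the connection $\nabla=\partial+ct^{-1}X$ on the trivial torsor, then for no $m$ are $W_{S_m}$ and $V_{S_m}$ isomorphic, even as $S_m$-vertex algebras without filtration.
\end{prop}

\begin{proof}
Fix $m$, and let $S=S_m[y]$ with $\partial y=t^{-1}$. The ring of constants of $S$ is $k$, and $\partial_y$ commutes with $\partial$.

We first claim that, for any $S$-linear derivation $\psi$ of $V_S$, the derivation $[\partial_y,\psi]$ becomes inner after base change along $\tau\colon S\to S[[x]]$. Let $\mathfrak d_n$ be the space of all $k[x]$-linear derivations of $V[x]$ of degree $-n$. As in Lemma \ref{pseudo}, the base change of $\psi$ has homogeneous components $\psi^{(n)}\in\mathfrak d_n\otimes S$, for $n\in\Z$. They satisfy $\partial\psi^{(0)}=\delta\psi^{(1)}$, and the right side is inner by Lemma \ref{conf} a). So the class of $\psi^{(0)}$ modulo inner derivations is killed by $\partial$. It is therefore constant, and $\partial_y\psi^{(0)}$ is inner. The other components of $[\partial_y,\psi]$ add up to $b_0$, where $b=\sum_{n\ne0}\frac xn\,\partial_y\psi^{(n)}(\omega)\in V\otimes S[[x]]$, again by Lemma \ref{conf} a). This proves the claim.

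Choose a homogeneous basis of $V$. The structure constants of $V$ and the matrix entries of $X$ lie in a countable subfield $k_0$ of $k$. Let $c$ be transcendental over $k_0$, and let $d$ be a derivation of $k$ with $d(k_0)=0$ and $d(c)=1$. Let $d$ act on $V\otimes S$ through the coefficients, killing the basis of $V$, $t^{1/m}$ and $y$. Then $d$ is a derivation of $V_S$. Moreover $[d+yX,\nabla]=0$, so $d+yX$ is a derivation of $W_S$, by \eqref{twist}.

Suppose that $\theta\colon V_{S_m}\to W_{S_m}$ is an isomorphism, and extend it to $S$. It commutes with $\partial_y$. Then $\psi=\theta^{-1}(d+yX)\theta-d$ is an $S$-linear derivation of $V_S$, and $[\partial_y,\psi]=\theta^{-1}X\theta$. Apply the claim, and then specialize the coefficients by $t^{1/m}\mapsto1$ and $y\mapsto0$. We find that $X$ is an inner derivation of $W\otimes_Rk[[x]]$, where $t\mapsto1+x$.

The operator $(1+x)^{cX}$ is an isomorphism from this algebra onto $V\otimes k[[x]]$, and it commutes with $X$. Hence $X=b_0$ for some $b\in V\otimes k[[x]]$, and we may replace $b$ by its component of degree $1$. Lemma \ref{conf} c) with $n=0$ now gives $X\in\inn$, a contradiction.
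\end{proof}

We do not know whether, conversely, $\Lie G=\inn$ forces every unfiltered form of a VOA to be isotrivial. This remains open for $V(\fg,\ell)$ and $L(\fg,\ell)$ as well.

\end{document}
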